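\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\Large\bfseries The Degenerate Hopf Lemma of Li and Nirenberg:\\ Sharp Order of Validity and Symmetry of Hypersurfaces\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In \emph{Rendiconti di Matematica} 29 (2009), Li and Nirenberg stated two conjectures extending the Hopf lemma to functions $u\ge v>0$ whose Laplacians are ordered at points where the functions take equal values. We settle both. Let $k$ be the order to which $u$ vanishes along the normal at the degenerate boundary point. The conjectured conclusion $u\equiv v$ holds if $k\le3$, and for every $k\ge4$ it fails for explicit polynomials. The same polynomials give a negative answer to the corresponding question for the mean curvature. When $u$ and the reflection of $v$ form one smooth function, as they do in the moving-plane method, the answer changes: the lemma holds for every elliptic operator at every finite even order, and it fails at infinite order. It follows that a closed connected hypersurface whose elliptic curvature function is ordered in one direction is symmetric, provided its tangent lines in that direction vanish to finite even order on it. No local convexity is needed. The positive results combine a Hopf principle for a critically singular secant coefficient with a finite Taylor expansion whose lower-order terms cancel under reflection.
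\end{abstract}

\noindent\textbf{Keywords:} Hopf lemma; non-Lipschitz nonlinearity; moving planes; ordered curvature; boundary expansion

\section{Introduction}

Let $n\ge1$, write $x=(t,y)\in\R\times\R^n$, and set
\[
\Omega=\{(t,y):0<t<1,\ |y|<1\}.
\]
We consider functions $u,v\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{basic}
u\ge v\ \text{ and }\ u_t>0\ \text{ in }\Omega,\qquad u(0,y)=v(0,y),\qquad u_t(0,0)=0.
\end{equation}
Given an operator $\F[u]=F(\nabla u,\nabla^2u)$, the \emph{ordering condition} is
\begin{equation}\label{order}
\F[u](t,y)\le\F[v](s,y)\qquad\text{whenever }u(t,y)=v(s,y),\quad 0<t\le s<1.
\end{equation}
We denote by $k\in\{2,3,\dots,\infty\}$ the order of vanishing of $u(t,0)-u(0,0)$ at $t=0$.

Li and Nirenberg~\cite{LN1} proved a one-dimensional Hopf lemma under a condition of this type. In~\cite{LN3} they considered $\F=\Delta$ and
\begin{equation}\label{zero}
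v>0\ \text{ in }\Omega,\qquad u(0,y)=0,
\end{equation}
and proposed two extensions to higher dimensions. In our notation they read as follows.

\medskip
\noindent\textbf{Conjecture 1.} For $\F=\Delta$, conditions \eqref{basic}--\eqref{zero} imply $u\equiv v$.

\smallskip
\noindent\textbf{Conjecture 2.} The same conclusion holds if, in addition, $u(t,0)$ and $v(t,0)$ vanish to finite order at $t=0$.

\medskip
They obtained a partial result for $k\le3$ under additional hypotheses. The difficulty is a lack of Lipschitz continuity. Since $u_t>0$, one can write $\Delta u=f(y,u)$, and \eqref{order} says that $v$ is a subsolution of this equation. But already for $u=t^k$ with $k\ge3$ one has $f=k(k-1)u^{1-2/k}$. The secant coefficient in the inequality for $u-v$ is then of size $t^{-2}$, and the classical Hopf lemma does not apply.

The problem comes from geometry. In~\cite{LN1,LN2}, Li and Nirenberg asked when a closed hypersurface must be symmetric if its curvature at the top of each vertical chord is at most its curvature at the bottom. Moving planes lead to \eqref{basic}--\eqref{order} for the mean curvature operator
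\[
H[u]=\operatorname{div}\bigl(\nabla u/\sqrt{1+|\nabla u|^2}\bigr).
\]
They asked in~\cite{LN2} whether, for $\F=H$ and $v\ge u(0,0)=0$, one must have $u\equiv v$ or $v\equiv0$ near the origin. They also posed the weaker problem in which one assumes that
\begin{equation}\label{glue}
u(t,y)=w(t,y),\quad v(t,y)=w(-t,y)\qquad\text{for some }w\in C^\infty(\{|t|\le1,\ |y|\le1\}).
\end{equation}
See the survey~\cite{Li} for an account of these questions. To our knowledge they have remained open. The next two theorems answer them.

\begin{theorem}[Main theorem]\label{main}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] If $\F=\Delta$, conditions \eqref{basic}--\eqref{zero} hold, and $k\le3$, then $u\equiv v$.
\item[(b)] For every integer $k\ge4$ there are polynomials $u,v$ with $u>v$ in $\Omega$ that satisfy \eqref{basic}--\eqref{zero} both for $\F=\Delta$ and for $\F=H$, and such that $u(t,0)$ and $v(t,0)$ vanish exactly to order $k$.
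\end{enumerate}
In particular, Conjectures 1 and 2 are false in every dimension $n+1\ge2$.
\end{theorem}

We call $\F$ \emph{elliptic} if $F$ is smooth on an open set $\mathcal A$ of pairs $(p,S)$, the sections $\{S:(p,S)\in\mathcal A\}$ are convex, and $(\partial F/\partial S_{ij})$ is positive definite. The pairs $(\nabla u,\nabla^2u)$ and $(\nabla v,\nabla^2v)$ are then required to lie in $\mathcal A$ on $\overline\Omega$.

\begin{theorem}[The reflected problem]\label{reflected}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] If $\F$ is elliptic, conditions \eqref{basic}, \eqref{order} and \eqref{glue} hold, and $k$ is finite and even, then $u\equiv v$.
\item[(b)] There are functions with $k=\infty$ and $u>v$ in $\Omega$ that satisfy \eqref{basic}--\eqref{glue} both for $\F=\Delta$ and for $\F=H$.
\end{enumerate}
\end{theorem}

If \eqref{glue} holds and $v\ge u(0,0)$, a finite $k$ is automatically even. Thus the weaker problem has a positive answer at every finite order and a negative answer in general.

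Part (a) has the following geometric consequence. Let $\Gamma\subset\R^{n+1}$ be open, convex and invariant under permutations, and let $K$ be a smooth symmetric function on $\Gamma$ with $\partial_iK>0$ for all $i$. Examples are the mean curvature and the elementary symmetric functions $\sigma_m$ on their G\aa rding cones. Principal curvatures $\kappa$ are taken with respect to the inner normal.

\begin{theorem}[Symmetry of hypersurfaces]\label{symmetry}
Let $M\subset\R^{n+2}$ be a smooth, closed, connected, embedded hypersurface that bounds an open set $G$ and has principal curvatures in $\Gamma$. Assume that
\begin{enumerate}
\item[(i)] $K(\kappa(X))\le K(\kappa(Y))$ whenever $X\in M$ lies vertically above $Y\in M$ and $[X,Y]\subset\overline G$;
\item[(ii)] at every point of $M$ with a vertical tangent line, a local defining function of $M$ vanishes to finite even order along that line.
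\end{enumerate}
Then $M$ is symmetric about a horizontal hyperplane.
\end{theorem}

Li and Nirenberg~\cite{LN2} proved symmetry assuming both finite contact and local convexity near the points in (ii). Theorem~\ref{symmetry} replaces local convexity by the requirement that vertical tangent lines do not cross $M$. Li, Yan and Yao~\cite{LYY} needed no finite contact. They used a variational argument for the mean curvature, under an exterior cylinder condition. Since finite contact is automatic for compact analytic hypersurfaces, Theorem~\ref{symmetry} extends their conclusion to every $K$ in the analytic class. We do not treat infinite contact for general $K$. Theorem~\ref{reflected}(b) shows that the local Hopf lemma is false in that situation.

Our strategy comes from Deng's work~\cite{Deng} on a sublinear fractional overdetermined problem. There the singular secant coefficient is estimated directly, and a finite boundary expansion shows that the lower-order terms cancel at an orthogonal corner. Two changes are needed here.

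First, the coefficient in~\cite{Deng} is subcritical and can be absorbed on narrow sets, whereas ours is critical. We keep it and pass to leading Taylor polynomials. If $P$ and $Z$ are the leading polynomials of $u_t$ and $u-v$, and $\F=\Delta$, the limiting inequality is
\[
P\,\Delta Z\le Z\,\Delta P.
\]
It bounds the degree of $Z$, and this bound takes the place of the corner lemma.

Second, the cancellation is visible at first only on the axis $y=0$. We carry it to a full neighborhood of the corner through the regions $|y|\sim t^\theta$, letting $\theta$ decrease to $1$. The reparametrization by equal values and the use of Taylor expansions in this problem go back to~\cite{LN2,LN3}. The weighted orders are those of the classical Newton polygon.

Section~2 introduces the secant coefficient, and Section~3 proves the singular Hopf principle. Sections~4 and~5 establish the cancellation needed for Theorems~\ref{main}(a) and~\ref{reflected}(a). Section~6 constructs the counterexamples, and Section~7 carries out the moving-plane argument.

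\section{The Comparison Problem and Its Secant Coefficient}

In Sections 2, 3 and 5, $\F$ is elliptic, \eqref{basic} holds, and we use only the following weak form of \eqref{order}:
\begin{equation}\label{weak}
\F[u](t,y)\le\F[v](s,y)\quad\text{if }u(t,y)=v(s,y),\ 0<t\le s<1,\ \text{and }v_t(\cdot,y)>0\text{ on }[t,s].
\end{equation}
This is the form available in Section~7. Set
\[
z=u-v,\qquad U=u_t.
\]
Wherever the segment from $(\nabla v,\nabla^2v)$ to $(\nabla u,\nabla^2u)$ lies in $\mathcal A$, integration along it gives
\[
\F[u]-\F[v]=\mathcal Lz:=a_{ij}z_{ij}+d_iz_i,
\]
with continuous coefficients and $(a_{ij})$ positive definite.

Let $T=T(s,y)\in(0,s]$ be the solution of $u(T,y)=v(s,y)$, when there is one. It is unique because $U>0$. Suppose that $v_t(\cdot,y)>0$ on $[T,s]$. Then \eqref{weak} gives
\[
\mathcal Lz(s,y)\le\F[u](s,y)-\F[u](T,y).
\]
Since $z(s,y)=u(s,y)-u(T,y)$, Cauchy's mean value theorem yields
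\begin{equation}\label{secant}
\mathcal Lz(s,y)\le c(s,y)\,z(s,y),\qquad
c(s,y)=\frac{\partial_t\F[u](\xi,y)}{U(\xi,y)}\quad\text{for some }\xi\in[T,s].
\end{equation}

\begin{lemma}[Interior comparison]\label{interior}
Either $z\equiv0$ or $z>0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $z(x_0)=0$ with $x_0\in\Omega$. Then $\nabla u(x_0)=\nabla v(x_0)$. Because the sections of $\mathcal A$ are convex, $\mathcal L$ is defined near $x_0$. Moreover, near $x_0$ we have $v_t>0$, the function $T$ exists by the implicit function theorem, and $c$ is bounded. By \eqref{secant} and the strong maximum principle, the nonnegative function $z$ vanishes near $x_0$. Hence the zero set of $z$ is open and closed in $\Omega$.
\end{proof}

\section{A Singular Hopf Principle}

\subsection{Weighted Taylor polynomials}

For $\theta\ge1$ and a function $h$ smooth up to the origin, define
\[
\ord_\theta h=\min\{i+\theta|\alpha|:\partial_t^i\partial_y^\alpha h(0)\ne0\}.
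\]
We set $\ord_\theta h=\infty$ if $h$ is flat, that is, if all its derivatives vanish at the origin. If $h$ is not flat, let $h_\theta$ be the sum of its Taylor terms of weight $\ord_\theta h$. By Taylor's formula,
\begin{equation}\label{blowup}
\ell^{-\ord_\theta h}\,h(\ell t,\ell^\theta y)\longrightarrow h_\theta(t,y)\qquad\text{as }\ell\downarrow0,
\end{equation}
locally uniformly in $\{t\ge0\}$, together with all derivatives.

In this subsection we assume that
\begin{equation}\label{standing}
z>0\ \text{ in }\Omega,\qquad k<\infty,\qquad z=O(|x|^3).
\end{equation}
Then $U$ is not flat, and $\mathcal L$ is defined near the origin. Let $L_1=a_{ij}(0)\partial_{ij}$. For $\theta>1$, let $L_\theta=L'$ be the part of $L_1$ that contains only $y$-derivatives. Both operators are elliptic with constant coefficients, on $\R^{n+1}$ and $\R^n$ respectively.

\begin{proposition}\label{limit}
Assume \eqref{standing}.
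\begin{enumerate}
\item[(a)] If $\ord_1z>\ord_1U+1$, then $z$ is not flat.
\item[(b)] If $\theta\ge1$ and $\ord_\theta U+1<\ord_\theta z<\infty$, then
\begin{equation}\label{limitineq}
U_\theta\ge0,\qquad z_\theta\ge0,\qquad U_\theta L_\theta z_\theta\le z_\theta L_\theta U_\theta\qquad\text{in }\{t>0\}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p=\ord_\theta U$, and assume $\ord_\theta z>p+1$. By \eqref{blowup}, $U_\theta\ge0$ in $\{t>0\}$. Fix a closed ball $E\subset\{t>0,\ U_\theta>0\}$, and consider the points
\[
(s,y)=(\ell\bar s,\ell^\theta\bar y),\qquad(\bar s,\bar y)\in E.
\]
At these points, and at those coming from a slightly larger ball,
\[
U\ge c_0\ell^p,\qquad z=o(\ell^{p+1}),\qquad z_t=o(\ell^p).
\]
Hence, for small $\ell$, the number $T(s,y)$ exists, $s-T=o(\ell)$, and $v_t=U-z_t>0$ on $[T,s]$. So \eqref{secant} applies. Differentiation gives
\[
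\partial_t\F[u]=F_{S_{ij}}U_{ij}+F_{p_i}U_i,
\]
and $F_{S_{ij}}\to a_{ij}(0)$ at the origin. By \eqref{blowup},
\begin{equation}\label{climit}
\ell^{2\theta}c(\ell\bar s,\ell^\theta\bar y)\longrightarrow\frac{L_\theta U_\theta}{U_\theta}(\bar s,\bar y)\qquad\text{uniformly on }E.
\end{equation}
Here, if $\theta>1$, every second derivative involving $t$ carries a positive power of $\ell$ and disappears. First derivatives disappear for every $\theta\ge1$.

To prove (b), multiply \eqref{secant} by $\ell^{2\theta-\ord_\theta z}$ and let $\ell\downarrow0$. This gives the last inequality of \eqref{limitineq} where $U_\theta>0$. That set is dense in $\{t>0\}$, because $U_\theta$ is a nonzero nonnegative polynomial there. The sign of $z_\theta$ follows from \eqref{blowup}.

To prove (a), take $\theta=1$ and $E=\overline{B_{4\delta}(\omega)}$ with $|\omega|=1$. By \eqref{secant} and \eqref{climit}, the functions $x\mapsto z(\ell x)$ are positive supersolutions on $E$ of linear equations that are uniformly elliptic and have bounded coefficients, uniformly for $\ell\le\ell_0$. Put $B=B_\delta(\omega)$. The weak Harnack inequality~\cite[Theorem~9.22]{GT} gives $\varepsilon,c_1>0$, independent of $\ell$, such that
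\[
m(\ell):=\inf_Bz(\ell\,\cdot)\ge c_1\Bigl(\int_Bz(\ell x)^\varepsilon\,dx\Bigr)^{1/\varepsilon}.
\]
The balls $B$ and $(1-\delta)B$ overlap in a set of positive measure. Hence $m((1-\delta)\ell)\ge c_2m(\ell)$ with $c_2>0$ independent of $\ell$. By iteration,
\[
z\bigl((1-\delta)^j\ell_0\omega\bigr)\ge c_2^{\,j}\,m(\ell_0)>0\qquad\text{for all }j.
\]
Therefore $z$ is not flat.
\end{proof}

\subsection{Bounds for the degree}

\begin{lemma}\label{degree}
Let $D$ be a Euclidean space or the half-space $\{t>0\}$, and let $L$ be an elliptic operator with constant coefficients and no lower-order terms. Let $P,Z$ be nonzero homogeneous polynomials of degrees $p,j$ such that
\[
P\ge0,\qquad Z\ge0,\qquad P\,LZ\le Z\,LP\qquad\text{in }D.
\]
\begin{enumerate}
\item[(a)] If $D$ is the whole space, or if $D$ is the half-space and $P=0$ on $\partial D$, then $j\le p$.
\item[(b)] If $D$ is the half-space, $L=\Delta$ and $p=2$, then $j\le3$.
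\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a linear change of variables reduces us to $L=\Delta$. In both parts, let $B$ and $\Sigma$ be the intersections of $D$ with the unit ball and the unit sphere.

(a) Green's formula gives
\[
0\ge\int_B(P\Delta Z-Z\Delta P)\ge(j-p)\int_\Sigma PZ.
\]
Indeed, in the half-space case the flat part of $\partial B$ contributes $\int ZP_t$, which is nonnegative because $P=0$ there and $P\ge0$ in $D$. Since $\int_\Sigma PZ>0$, we obtain $j\le p$.

(b) We use Picone's inequality with the test function $\varphi=tP$. For $\varepsilon>0$, integration by parts gives
\[
\int_B\frac{\varphi^2\Delta Z}{Z+\varepsilon}\ge j\int_\Sigma\frac{Z\varphi^2}{Z+\varepsilon}-\int_B|\nabla\varphi|^2.
\]
The left-hand side is at most $\int_Bt^2P\Delta P\,Z/(Z+\varepsilon)$. Letting $\varepsilon\downarrow0$, we find
\[
j\int_\Sigma\varphi^2\le\int_B\bigl(|\nabla\varphi|^2+t^2P\Delta P\bigr)
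=3\int_\Sigma\varphi^2-2\int_BtPP_t.
\]
The equality holds because $\varphi$ has degree $3$ and $\varphi\Delta\varphi=t^2P\Delta P+2tPP_t$.

Write $P=at^2+2t\,b\cdot y+Q(y)$, where $a\ge0$ and $Q\ge0$. The part of $tPP_t$ that is even in $y$ equals
\[
2t^2\bigl(a^2t^2+aQ(y)+2(b\cdot y)^2\bigr)\ge0,
\]
and the odd part integrates to zero. Thus $j\le3$.
\end{proof}

\section{Finite Expansion at Orders Two and Three}

In this section $\F=\Delta$, and \eqref{basic}--\eqref{zero} hold. Since $u(0,y)=0<v(s,y)\le u(s,y)$, the function $T(s,y)$ is defined throughout $\Omega$, and
\begin{equation}\label{T}
\Delta u(T(s,y),y)\le\Delta v(s,y).
\end{equation}

\begin{proposition}[Cancellation of the leading term]\label{low}
If $k\in\{2,3\}$, then $u=O(|x|^k)$ and $u-v=O(|x|^{k+1})$.
\end{proposition}

\begin{proof}
We have $u(0,y)=v(0,y)=0$ and $0\le v_t(0,y)\le u_t(0,y)$, with $u_t(0,0)=0$. Hence the second-order Taylor polynomials of $u$ and $v$ are $u_{tt}(0)t^2/2$ and $v_{tt}(0)t^2/2$, and $v_{tt}(0)\le u_{tt}(0)$. Letting $s\downarrow0$ in \eqref{T} gives $u_{tt}(0,y)\le v_{tt}(0,y)$. Therefore
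\[
u_{tt}(0)=v_{tt}(0),\qquad\nabla_yu_{tt}(0)=\nabla_yv_{tt}(0).
\]
This proves the assertion for $k=2$.

Let $k=3$. The cubic Taylor polynomials are
\[
u_0=At^3+t^2\,b\cdot y+tQ(y),\qquad v_0=\widetilde At^3+t^2\,b\cdot y+t\widetilde Q(y),
\]
where $A>0$, $0\le\widetilde A\le A$, and $0\le\widetilde Q\le Q$ are quadratic forms. Set
\[
\alpha=6A+\Delta Q,\qquad\lambda=\frac{6\widetilde A+\Delta\widetilde Q}{\alpha}\in[0,1].
\]
Then $\Delta u_0=\alpha t+2b\cdot y$ and $\Delta v_0=\lambda\alpha t+2b\cdot y$.

\smallskip
\emph{Step 1: either $v_0=u_0$, or $v_0=0$ and $b=0$.}
Fix $s>0$ and $y$. Along a sequence $\ell\downarrow0$, the ratio $T(\ell s,\ell y)/\ell$ converges to some $T_0\in[0,s]$. We have $u_0(T_0,y)=v_0(s,y)$, and \eqref{T} gives $T_0\le\lambda s$. Since $u_0$ is nondecreasing in $t\ge0$,
\[
0\le v_0(s,y)\le u_0(\lambda s,y).
\]
Taking $y=0$ gives $\widetilde A\le\lambda^3A$. Dividing by $s$ and letting $s\downarrow0$ gives $\widetilde Q\le\lambda Q$. Consequently
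\[
\lambda(6A+\Delta Q)=6\widetilde A+\Delta\widetilde Q\le6\lambda^3A+\lambda\Delta Q,
\]
so $\lambda\in\{0,1\}$. If $\lambda=1$, then $\widetilde A=A$ and the nonnegative form $Q-\widetilde Q$ has zero trace, so $v_0=u_0$. If $\lambda=0$, then $v_0=0$, and hence $b=0$.

\smallskip
\emph{Step 2: the second alternative is impossible.}
Suppose that it holds. Then $\psi(s)=v(s,0)$ is positive and $O(s^4)$. An inequality $\psi''\ge c_0\psi^{1/3}$ with $c_0>0$ on an interval $(0,s_0)$ would integrate to $\psi\ge c_1s^3$ with $c_1>0$. So there are $s_j\downarrow0$ and $\delta_j\downarrow0$ such that
\[
\psi''(s_j)\le\delta_j\psi(s_j)^{1/3}.
\]
On the axis, $T(s,0)\sim(\psi(s)/A)^{1/3}$, so \eqref{T} gives $\Delta v(s_j,0)\ge c_0\psi(s_j)^{1/3}$ for some $c_0>0$. Put $\varepsilon_j=\Delta_yv(s_j,0)$. For large $j$ it follows that
\begin{equation}\label{eps}
0<\varepsilon_j\to0,\qquad\psi(s_j)\le C\varepsilon_j^3,\qquad\Delta v(s_j,0)\le(1+o(1))\varepsilon_j.
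\end{equation}

Define $V_j(\eta)=\varepsilon_j^{-3}v(s_j,\varepsilon_j\eta)\ge0$, and let $q_j$ be its second-order Taylor polynomial at $\eta=0$. The third derivatives of $v$ vanish at the origin, so $V_j-q_j\to0$ locally uniformly. Since $q_j(0)$ is bounded and $\Delta q_j=1$, the mean of $q_j$ on the unit ball is bounded. Also $q_j\ge-o(1)$ there. Thus $q_j$ is bounded in $L^1$ of the unit ball. After passing to a subsequence, $V_j$ converges locally uniformly to a quadratic polynomial $q$ with $\Delta q=1$.

Fix $\eta$ and put $T_j=T(s_j,\varepsilon_j\eta)\le s_j$. Using $b=0$, \eqref{T} and \eqref{eps}, we obtain
\[
\alpha T_j+O(T_j^2+\varepsilon_j^2)=\Delta u(T_j,\varepsilon_j\eta)
\le\Delta v(s_j,0)+o(\varepsilon_j)\le(1+o(1))\varepsilon_j.
\]
Hence $T_j\le(\alpha^{-1}+o(1))\varepsilon_j$. As $V_j(\eta)=\varepsilon_j^{-3}u(T_j,\varepsilon_j\eta)$ and $u_t>0$,
\[
q(\eta)\le u_0(\alpha^{-1},\eta)=A\alpha^{-3}+\alpha^{-1}Q(\eta)\qquad\text{for all }\eta\in\R^n.
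\]
Comparing the quadratic parts gives $1=\Delta q\le\Delta Q/\alpha<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Suppose that $u\not\equiv v$. By Lemma~\ref{interior} and Proposition~\ref{low}, \eqref{standing} holds, $\ord_1U=k-1$, and $\ord_1z\ge k+1$. Proposition~\ref{limit} shows that $z$ is not flat and that \eqref{limitineq} holds for $\theta=1$.

If $k=2$, then $U_1$ is a positive multiple of $t$, and Lemma~\ref{degree}(a) gives $\ord_1z\le1$. If $k=3$, Lemma~\ref{degree}(b) gives $\ord_1z\le3$. Both bounds contradict $\ord_1z\ge k+1$.
\end{proof}

\section{Cancellation at an Orthogonal Corner}

We now assume \eqref{basic}, \eqref{weak} and \eqref{glue}, with $k$ finite and even. The function $z(t,y)=w(t,y)-w(-t,y)$ is odd in $t$, and
\begin{equation}\label{trace}
z_t(0,y)=2U(0,y)\ge0.
\end{equation}
The function in \eqref{trace} vanishes at $y=0$, so its gradient also vanishes there. Hence $z=O(|x|^3)$.

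\begin{proposition}[Propagation of the cancellation]\label{propagate}
If $z>0$ in $\Omega$, then $\ord_1z\ge\ord_1U+2$.
\end{proposition}

\begin{proof}
There is nothing to prove if $z$ is flat. Otherwise, set
\[
N(\theta)=\ord_\theta z-\ord_\theta U,\qquad1\le\theta\le k+1.
\]
Each of the two orders is the minimum of finitely many affine functions of $\theta$. Thus $N$ is continuous and piecewise affine.

At $\theta=k+1$, every monomial involving $y$ has weight at least $k+1$. On the axis, $U(t,0)$ has order $k-1$, and $z(t,0)=O(t^{k+1})$ because $k$ is even. Therefore
\[
N(k+1)\ge2.
\]

For all but finitely many $\theta\in(1,k+1)$, each of the two minima is attained by a single pair $(i,|\alpha|)$. For such $\theta$,
\[
U_\theta=t^iP(y),\qquad z_\theta=t^{i'}Z(y),\qquad N'(\theta)=\deg Z-\deg P,
\]
where $P$ and $Z$ are nonzero homogeneous polynomials. If $N(\theta)>1$, Proposition~\ref{limit}(b) at $t=1$ gives
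\[
P\ge0,\qquad Z\ge0,\qquad P\,L'Z\le Z\,L'P\qquad\text{in }\R^n.
\]
By Lemma~\ref{degree}(a), $N'(\theta)\le0$.

So $N$ is nonincreasing on every interval on which $N>1$. Since $N(k+1)\ge2$, continuity implies $N\ge2$ on all of $[1,k+1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reflected}(a)]
We prove the assertion under the weaker condition \eqref{weak}. Suppose that $u\not\equiv v$, and let $p=\ord_1U$. By Lemma~\ref{interior}, \eqref{standing} holds. Proposition~\ref{propagate} gives $\ord_1z\ge p+2$. By Proposition~\ref{limit}, $z$ is not flat and \eqref{limitineq} holds for $\theta=1$.

By \eqref{trace}, $U(0,y)=O(|y|^{p+1})$. Hence the leading polynomial $U_1$ vanishes on $\{t=0\}$. Lemma~\ref{degree}(a) now gives $\ord_1z\le p$, a contradiction.
\end{proof}

\section{Counterexamples}

For $\F=\Delta$ and $\F=H$, the conditions are preserved by the dilation
\[
(u,v)\longmapsto\bigl(\varepsilon^{-1}u(\varepsilon\,\cdot),\ \varepsilon^{-1}v(\varepsilon\,\cdot)\bigr).
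\]
It therefore suffices to construct examples in $\varepsilon\Omega$ for some small $\varepsilon>0$.

\subsection{Polynomial examples}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $k\ge4$, and set
\begin{equation}\label{poly}
u(t,y)=t|y|^2+t^k,\qquad
v(s,y)=\sigma(s)|y|^2+\Bigl(\frac s4\Bigr)^k,\qquad
\sigma(s)=\frac s2+k^4s^2.
\end{equation}
For $0<s<1/(2k^4)$ we have $s/2<\sigma<s$. Hence $0<v<u$, and \eqref{basic} and \eqref{zero} hold. Both functions vanish to order $k$ on the axis.

Since $u(s/4,y)\le v(s,y)\le u(\sigma,y)$, the number $T=T(s,y)$ lies in $[s/4,\sigma]$. It satisfies
\begin{equation}\label{Tpoly}
(\sigma-T)|y|^2=T^k-(s/4)^k.
\end{equation}
A direct computation gives
\begin{equation}\label{diff}
\Delta v(s,y)-\Delta u(T,y)=2n(\sigma-T)+2k^4|y|^2+k(k-1)\bigl(4^{-k}s^{k-2}-T^{k-2}\bigr).
\end{equation}
We claim that
\begin{equation}\label{claim}
2(\sigma-T)+k^4|y|^2\ge k^2T^{k-2}.
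\end{equation}
If $T<s/3$, then $2(\sigma-T)\ge s-2T>T$. Also $T\ge k^2T^{k-2}$, since $T\le k^{-4}$ and $k\ge4$. This gives \eqref{claim}.

If $T\ge s/3$, the right-hand side of \eqref{Tpoly} is at least $(1-(3/4)^k)T^k\ge T^k/2$. The arithmetic--geometric mean inequality gives
\[
2(\sigma-T)+k^4|y|^2\ge2k^2\sqrt{2(\sigma-T)|y|^2}\ge2k^2T^{k/2}\ge k^2T^{k-2},
\]
because $k/2\le k-2$. This proves the claim.

Combining \eqref{diff} and \eqref{claim}, we obtain
\begin{equation}\label{margin}
\Delta v(s,y)-\Delta u(T,y)\ge k^4|y|^2+4^{-k}s^{k-2}.
\end{equation}
Thus \eqref{order} holds for $\F=\Delta$.

For the mean curvature, use $|H[h]-\Delta h|\le C|\nabla h|^2|\nabla^2h|$ together with
\[
|\nabla u(T,y)|+|\nabla v(s,y)|\le C\bigl(|y|^2+s|y|+s^{k-1}\bigr).
\]
Replacing $\Delta$ by $H$ changes the left-hand side of \eqref{margin} by $O(|y|^4+s^2|y|^2+s^{2k-2})$. Near the origin this is smaller than the right-hand side. Hence \eqref{order} also holds for $\F=H$ in $\varepsilon\Omega$.
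\end{proof}

\subsection{A flat example}

\begin{proof}[Proof of Theorem~\ref{reflected}(b)]
For $0<s\le1$, define
\[
\rho(s)=s^{-2}\bigl(\sin^2(1/s)+s^{10}\bigr),\qquad
g(s)=\exp\Bigl(-\int_s^1\rho\Bigr),\qquad
\gamma(s)=g'(s)^{-1/2}\exp\Bigl(-\frac14\int_s^1\frac1\rho\Bigr).
\]
We have $s^8\le\rho\le2s^{-2}$. Every derivative of $\rho$ and of $1/\rho$ is bounded by a power of $1/s$. The substitution $r=1/s$ gives, as $s\downarrow0$,
\[
\int_s^1\rho=\frac1{2s}+O(1),\qquad
\int_s^1\frac1\rho=\int_1^{1/s}\frac{r^{-4}\,dr}{\sin^2r+r^{-10}}\ge\frac{c_0}{s^2}.
\]
For the last inequality, note that each interval $[j\pi,j\pi+j^{-5}]$ contributes at least a fixed multiple of $j$. Since $g'=\rho g$, it follows that
\[
g\le Ce^{-1/(2s)},\qquad\gamma\le Cs^{-4}\exp\Bigl(\frac1{4s}-\frac{c_0}{4s^2}\Bigr).
\]
The function
\[
\beta=\frac{\gamma'}\gamma=\frac1{4\rho}-\frac{\rho'+\rho^2}{2\rho}
\]
and each of its derivatives are bounded by powers of $1/s$. Thus $g$ and $\gamma$ extend smoothly to $s=0$ and are flat there. By construction,
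\begin{equation}\label{ode}
g''+2\beta g'=\tfrac12g.
\end{equation}

Let $\phi(t)=\int_0^t\gamma$, and set
\[
u(t,y)=\phi(t),\qquad v(s,y)=\phi\bigl(s-\tau(s,y)\bigr),\qquad\tau(s,y)=g(s)(2-|y|^2).
\]
For $|y|\le1$ and small $s>0$, the number $T=s-\tau$ lies in $(s/2,s)$, so $0<v<u$. All derivatives of $u$ and $v$ vanish on $\{t=0\}$. Hence \eqref{basic}, \eqref{zero} and \eqref{glue} hold, with $k=\infty$.

Below, $m$ denotes a sufficiently large constant. We have $|\nabla\tau|+|\nabla^2\tau|=O(s^{-m}g)$ and $\beta(T)-\beta(s)=O(s^{-m}g)$. By the chain rule and \eqref{ode},
\begin{align*}
\frac{\Delta v(s,y)-\Delta u(T,y)}{\gamma(T)}
&=-\Delta\tau-2\beta(T)\tau_s+\beta(T)|\nabla\tau|^2\\
&=2ng-(2-|y|^2)\bigl(g''+2\beta(s)g'\bigr)+O(s^{-m}g^2)\\
&\ge(2n-1)g-O(s^{-m}g^2).
\end{align*}
For small $s$ this is at least $g/2$, which proves \eqref{order} for $\F=\Delta$.

The gradients and Hessians of $v$ at $(s,y)$ and of $u$ at $(T,y)$ are $O(s^{-m}\gamma(T))$, and their differences are $O(s^{-m}\gamma(T)g)$. Write $H[h]-\Delta h=R(\nabla h,\nabla^2h)$. For small $p$ we have $|R_S|\le C|p|^2$ and $|R_p|\le C|p||S|$. Consequently
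\[
H[v](s,y)-H[u](T,y)\ge\tfrac12\gamma(T)g-O\bigl(s^{-3m}\gamma(T)^3g\bigr)>0
\]
for small $s$, because $\gamma$ is flat and $s/2<T<s$.
\end{proof}

\section{Moving Planes and Symmetry}

Suppose that $G$ lies locally above the graph of a function $h$, in some orthonormal coordinates. Then $K(\kappa)=\F[h]$ for a fixed operator $\F$ that is elliptic in the sense of Section~1. Indeed, $\kappa$ is the vector of eigenvalues of
\[
(1+|\nabla h|^2)^{-1/2}\,J\,\nabla^2h\,J,\qquad J=(I+\nabla h\otimes\nabla h)^{-1/2}.
\]
The symmetric matrices with eigenvalues in $\Gamma$ form an open convex set, and $K$ defines on it a smooth function with positive definite derivative.

\begin{proof}[Proof of Theorem~\ref{symmetry}]
We follow Alexandrov's reflection method~\cite{Alex}. Let $t$ be the vertical coordinate, $t_+=\max_Mt$, and $\nu_t$ the vertical component of the outer unit normal. Call $\mu<t_+$ \emph{admissible} if $\nu_t>0$ on $M\cap\{t\ge\mu\}$ and the reflection of $M\cap\{t>\mu\}$ in $\{t=\mu\}$ lies in $G$. By compactness, admissibility is an open condition, and it holds for $\mu$ close to $t_+$. Let $(\mu_*,t_+)$ be the maximal admissible interval ending at $t_+$, and translate so that $\mu_*=0$.

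Write $M_+=M\cap\{t>0\}$, and let $X'$ be the reflection of $X$ in $\{t=0\}$. Then
\begin{equation}\label{cap}
\nu_t(X)>0\quad\text{and}\quad\text{the open segment }(X,X')\text{ lies in }G\qquad\text{for all }X\in M_+.
\end{equation}
Let $W=\{X\in M_+:X'\in M\}$. Since $0$ is not admissible, either $W\ne\emptyset$ or $\nu_t=0$ at some point of $M\cap\{t=0\}$.

\smallskip
\emph{The orthogonal corner.}
Suppose that $\nu_t=0$ at a point of $M\cap\{t=0\}$, and take this point as the origin. Choose orthonormal coordinates $(t,y,\zeta)$ in which, locally,
\[
G=\{\zeta>w(t,y)\},\qquad w(0)=0,\qquad\nabla w(0)=0.
\]
Define $u$ and $v$ by \eqref{glue}. By \eqref{cap}, $u_t>0$ and $u\ge v$ for $t>0$. Thus \eqref{basic} holds in a small cylinder. By (ii), the order $k$ is finite and even.

To verify \eqref{weak}, let $u(t,y)=v(s,y)=\zeta$ with $0<t\le s$ and $v_t(\cdot,y)>0$ on $[t,s]$. For $r\in[0,t]$ we have $v(r,y)\le u(r,y)\le\zeta$. For $r\in[t,s]$ we have $v(r,y)\le\zeta$. Hence the segment joining $(t,y,\zeta)$ to $(-s,y,\zeta)$ lies in $\overline G$, and (i) gives
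\[
\F[u](t,y)\le\F[v](s,y).
\]
Theorem~\ref{reflected}(a) was proved under \eqref{weak}, so it applies after a dilation. It gives $u\equiv v$ near the origin. Therefore $W\ne\emptyset$ in this case as well.

\smallskip
\emph{Propagation of contact.}
The set $W$ is closed in $M_+$. Let $X\in W$. By \eqref{cap}, the reflection of $M_+$ lies in $\overline G$ and is tangent to $M$ at $X'$. Thus $M$ is a graph $t=-h_1$ near $X$ and a graph $t=h_2$ near $X'$, over the same horizontal neighborhood. The set $G$ lies locally below the first graph and above the second. Moreover $h_1\ge h_2$, with equality at the projection of $X$.

By \eqref{cap}, the vertical segments between the two graphs lie in $\overline G$. So (i) gives $\F[h_1]\le\F[h_2]$, and the strong maximum principle yields $h_1\equiv h_2$ near the contact point. Hence $W$ is open in $M_+$. It therefore contains a connected component $C$ of $M_+$, and $C'\subset M$. At corresponding points of $C$ and $C'$ the outer normals are mirror images.

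Let $Y\in\overline C\cap\{t=0\}$. Approaching $Y$ from $C$ and from $C'$ shows that $\nu_t(Y)=0$. Near $Y$, write $M$ as a graph over a ball in its vertical tangent hyperplane. The upper half of this graph is connected and meets $C$, so it lies in $C$. Its reflection lies in $M$, so it is the lower half of the graph. Thus $\overline C\cup\overline{C'}$ is open and closed in $M$. Since $M$ is connected, $M=\overline C\cup\overline{C'}$, and $M$ is symmetric about $\{t=0\}$.
\end{proof}

\end{document}
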